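\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\ve}{\varepsilon}

\title{Everywhere singular finite energy solutions of semilinear elliptic equations with exponential nonlinearities in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Trudinger's inequality, $H^1_0$ solutions of $-\Delta u=f(u)$ in a planar domain are bounded if $f$ grows at most like $e^{Cu^2}$. We show that for faster growth, such as $u^re^{u^q}$ with any $q>2$ or iterated exponentials, not even partial regularity holds: there are $H^1_0$ solutions which are unbounded on every open set. They exist in every smooth bounded domain and accumulate in $H^1_0$ at every nondegenerate classical solution. The singular set can also be the closure of any given open subset. If finite energy is not required, the threshold drops from $e^{u^2}$ to $e^u$, and every smooth supersolution is a limit of weak solutions.
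\end{abstract}

\noindent{\small{\bf Keywords}: semilinear elliptic equations, singular sets, exponential nonlinearities, Trudinger--Moser growth\\
{\bf MSC}: 35J61, 35B65, 35D30}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain. This paper is about the size of the singular set of solutions to
\begin{equation}\label{P}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
We call $u$ a \emph{weak solution} if $u\in W^{1,1}_0(\Omega)$, $f(u)\in L^1(\Omega)$, and the equation holds in the sense of distributions. It is an \emph{energy solution} if moreover $u\in H^1_0(\Omega)$. The singular set $\Sigma(u)$ consists of the points of $\Omega$ having no neighborhood in which $u$ is essentially bounded. We say that $u$ is \emph{everywhere singular} if $\Sigma(u)=\Omega$.

For $f(u)=u^p$ and $N\ge3$ there are two thresholds. Weak solutions have no interior singularities if $p<\frac N{N-2}$, and energy solutions have none if $p\le\frac{N+2}{N-2}$ (Brezis--Kato \cite{BK}). Pacard \cite{P1} showed that for $p=\frac N{N-2}$ any closed set is the singular set of a weak solution. Chen--Lin \cite{CL} extended this to a range of larger subcritical exponents; see also Mazzeo--Pacard \cite{MP}. These solutions have infinite energy. For supercritical $p$, energy solutions are known to be partially regular if they are stationary \cite{P2}. The analogous question for harmonic maps has a well-known answer: finite energy weak solutions can be everywhere discontinuous in dimension three (Rivi\`ere \cite{R}), but are smooth in dimension two (H\'elein \cite{H}).

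\medskip
For $N=2$ the two thresholds are exponential. If $|f(s)|\le Ce^{C|s|}$, every weak solution is bounded, by the Brezis--Merle inequality \cite{BM}; see also \cite{DGP}. If $|f(s)|\le Ce^{Cs^2}$, every energy solution is bounded, by Trudinger's inequality \cite{T}. Singular solutions for particular nonlinearities were found in \cite{FR,DGP,GGP,IKNW}. Fujishima--Ioku--Ruf--Terraneo \cite{FIRT} classified exponential nonlinearities by an exponent $B\ge1$, which equals $q/(q-1)$ for $u^re^{u^q}$. Under an additional hypothesis they constructed a singular solution in a disc, and observed that it has finite energy if $1<B<2$. Kikuchi--Kumagai \cite{KK} relaxed that hypothesis. For $B<2$, large classical solutions have been studied in discs by Kumagai \cite{Ku}, Naimen \cite{Na} and Kikuchi--Kumagai \cite{KK}. Del Pino--Guerra--Musso \cite{dGM} constructed them in symmetric domains for slightly supercritical growth.

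The singular solutions constructed in these works are radial and have one singular point. It is therefore natural to ask whether the singular set of a planar solution is always small, at least when the energy is finite. We show that it is not, in the whole range $1\le B<2$.

\medskip
The strategy is to deform supersolutions until their \emph{defect} $-\Delta u-f(u)$ disappears. This is in the spirit of convex integration \cite{DS} and of the repeated insertion of singularities in \cite{P1,CL,R}. A defect spread along a circle is first gathered near a few points. At each point a defect of small mass $m$ is then absorbed by the nonlinearity, through a regular polygon of Liouville bubbles. This costs Dirichlet energy $m^{2-B+o(1)}$ and leaves much smaller defects on new circles. A single bubble would not work: for $q>2$, the far field of a bubble of height $h$ matches a background of height about $(1-2/q)h$. In the polygon the bubbles supply this background to each other. For $B<2$ the costs are summable.

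Liouville bubbles are standard building blocks, see for instance \cite{BP}, and convexity estimates between bubbles like ours appear in \cite{dGM}. The low-dimensional approximation used in Lemma~\ref{L:ring} follows an idea of Bebendorf--Hackbusch \cite{BH}.

\section{Main results}

From now on $N=2$. We write $g=\log f$ and make the following hypothesis.
\begin{itemize}
\item[$(f)$] $f\in C^2(\R)$, $f(s)\to\infty$ as $s\to\infty$, $f'(s)>0$ for large $s$, and
\[
\lim_{s\to\infty}\frac{g(s)g''(s)}{g'(s)^2}=\frac1B\qquad\text{for some }B\in[1,\infty).
\]
\end{itemize}
We set $q:=B/(B-1)\in(1,\infty]$, so that $B<2$ means $q>2$. This limit is also used in \cite{KK}, and $B$ is the exponent of \cite{FIRT} (Remark~\ref{R:B}).

\begin{theorem}\label{T:1}
Assume $(f)$ with $B<2$. Let $\omega\subset\Omega$ be open and nonempty, and let $u_0$ be a classical solution of \eqref{P}. Suppose that every nontrivial solution $\phi\in H^1_0(\Omega)$ of $-\Delta\phi=f'(u_0)\phi$, if there is any, changes sign in $\omega$. Then for every $\ve>0$ there is an energy solution $u$ of \eqref{P} such that
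\[
\Sigma(u)=\overline\omega\cap\Omega,\qquad
\|u-u_0\|_{H^1_0(\Omega)}+\|f(u)-f(u_0)\|_{L^1(\Omega)}<\ve .
\]
Moreover, $u>u_0-\ve$ in $\Omega$ and $|u-u_0|<\ve$ in $\Omega\setminus\omega$.
\end{theorem}

For $\omega=\Omega$ the assumption on $u_0$ says only that $0$ is not the first eigenvalue of $-\Delta-f'(u_0)$. Every such solution is thus an $H^1_0$ limit of everywhere singular energy solutions.

Our second result concerns weak solutions. It covers in particular Trudinger--Moser critical and subcritical growth.

\begin{theorem}\label{T:2}
Let $f\in C^1(\R)$ be nondecreasing, with $f(s)\to\infty$ and
\begin{equation}\label{G}
\lim_{s\to\infty}\frac{g(s)}s=\infty,\qquad \limsup_{s\to\infty}\frac{sg'(s)}{g(s)}<\infty .
\end{equation}
Let $u_0\in C^2(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $-\Delta u_0\ge f(u_0)$, and let $\omega\subset\Omega$ be the set where this inequality is strict. Then for every $\ve>0$ there is a weak solution $u\ge u_0$ of \eqref{P} with
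\[
\Sigma(u)=\overline\omega\cap\Omega,\qquad u=u_0\text{ in }\Omega\setminus\omega,\qquad \|u-u_0\|_{W^{1,1}(\Omega)}<\ve .
\]
\end{theorem}

Conversely, if $f\ge0$, Fatou's lemma shows that every $L^1$ limit of weak solutions is a supersolution. For the standard family we obtain a sharp trichotomy; further examples are in Section~\ref{S:ex}. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$.

\begin{corollary}\label{C:1}
Let $f(u)=\lambda ue^{u^q}$ with $0<\lambda<\lambda_1$, and consider positive solutions of \eqref{P}.
\begin{itemize}
\item[(i)] If $0<q\le1$, every weak solution is bounded.
\item[(ii)] If $1<q\le2$, every energy solution is bounded, but there are infinitely many everywhere singular weak solutions.
\item[(iii)] If $q>2$, there are everywhere singular energy solutions of arbitrarily small $H^1_0$ norm.
\end{itemize}
\end{corollary}

\begin{remark}\rm
If $B>2$, all energy solutions bounded from below are bounded, by Trudinger's inequality. We do not treat the borderline case in which $B=2$ and $g(s)/s^2$ is unbounded. The assumption on $u_0$ in Theorem~\ref{T:1} cannot be dropped. If $f$ is strictly convex and the first eigenvalue of $-\Delta-f'(u_0)$ is $0$, testing with the first eigenfunction shows that $u_0$ is the only weak solution.
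\end{remark}

\begin{remark}\rm
Testing the equation with truncations of $u$ shows that the solutions in Theorem~\ref{T:1} satisfy $uf(u)\in L^1(\Omega)$ and $\int|\nabla u|^2=\int uf(u)$. In particular the energy functional of \eqref{P} is finite at $u$.
\end{remark}

\begin{remark}\label{R:B}\rm
Let $F(s)=\int_s^\infty d\tau/f(\tau)$ and $w=-\log F$. Hypotheses $(f1)$ and $(f2)$ of \cite{FIRT} give $w(1-f'F)\to1/B$ and $ff''F/f'=1+O(w^{-2})$. Since $ff''F/f'=(1+g''/g'^2)f'F$ and $g'/w'=f'F\to1$, they imply the limit in $(f)$ with the same $B$. No rate of convergence is needed here.
\end{remark}

\section{Construction of the singular solutions}

\subsection{Proof of Theorem \ref{T:1}}

We begin with some consequences of $(f)$. For $q=\infty$, $(1-x/q)^q$ means $e^{-x}$.

\begin{lemma}\label{L:g}
As $s\to\infty$,
\begin{equation}\label{g1}
g'(s)=g(s)^{\frac1B+o(1)},\qquad s=g(s)^{1-\frac1B+o(1)},\qquad \frac{sg'(s)}{g(s)}\to q,
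\end{equation}
\begin{equation}\label{g2}
\frac{g\big(s-x\,g(s)/g'(s)\big)}{g(s)}\to\Big(1-\frac xq\Big)^q\quad\text{locally uniformly in }x\in[0,q).
\end{equation}
If $|\sigma|g'(s)\le g(s)^{1/2}$, then $g'(s+\sigma)=(1+o(1))g'(s)$ and
\begin{equation}\label{g3}
g(s+\sigma)=g(s)+g'(s)\sigma+O\big(g'(s)^2\sigma^2/g(s)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=g/g'$. By $(f)$, $(\log g')'/(\log g)'\to1/B$ and $p'\to1/q$. De l'Hospital's rule gives \eqref{g1}. We also get $p(s-xp(s))/p(s)\to1-x/q$, and \eqref{g2} follows by integrating $(\log g)'=1/p$. The last assertion follows from $(1/g')'=O(1/g)$ and Taylor's formula.
\end{proof}

We fix the constants
\[
M=\|u_0\|_\infty+3,\qquad \gamma=\tfrac34B,\qquad \theta=\tfrac14(2-B),\qquad \eta=\theta/100 .
\]
In Lemmas~\ref{L:ring} and \ref{L:drop} and Proposition~\ref{P:step}, constants, smallness conditions and $o(1)$ terms depend only on $f$ and $M$.

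Choose $s_0$ so large that $g$ is convex and $g,g'\ge1$ on $[s_0,\infty)$, and that $\hat f(\sigma):=f(\max\{\sigma,s_0\})$ satisfies
\begin{equation}\label{fhat}
|f^{(i)}(\sigma)|\le2g'(s)^i\hat f(\sigma)\qquad(i=0,1,2,\ \ -M\le\sigma\le s,\ \ s\ge s_0).
\end{equation}
The function $\log\hat f$ is convex and nondecreasing. For $d$ less than some $d_0<1$, define $H(d)>s_0$ by
\[
4d^2f'(H(d))=1 .
\]
Suppose that $\log(1/d)\le2\mu^{-\gamma}$ with $\mu$ small, and put $H=H(d)$. By \eqref{g1},
\begin{equation}\label{H1}
g(H)\le4\mu^{-\gamma},\qquad g'(H)\le\mu^{-4/5},\qquad H\le\mu^{-2}.
\end{equation}
Since $(1/g')'$ is bounded, $f$, $f'$ and $g'$ vary by a factor $1+o(1)$ on $[H,H+\mu^{9/10}]$. Hence
\begin{equation}\label{H2}
H+\mu^{9/10}<H(d/2),\qquad d^2\hat f(\sigma)\le1,\qquad d^2|f^{(i)}(\sigma)|\le g'(H)^{i-1}
\end{equation}
for $-M\le\sigma\le H+\mu^{9/10}$ and $i=0,1,2$.

\medskip
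We consider functions $u\in H^1_0(\Omega)\cap C(\overline\Omega)$ whose defect $-\Delta u-f(u)$ is carried by circles. There are two kinds of circles; $\Hone$ denotes arc length.

A \emph{ring of size $\mu$} is a circle $\Gamma=\partial B_r(a)$ together with a \emph{zone} $Z=\{x:||x-a|-r|\le d\}\subset\omega$ of half-width $d\le r/2$, $d<d_0$. We require that the defect in $Z$ is $\sigma\Hone|_\Gamma$ with $\sigma$ continuous, and that
\begin{equation}\label{ring}
\mu^{1+\eta}<r\sigma<\mu,\qquad r<\mu^{-\eta}d,\qquad \log\frac1d<\mu^{-\gamma},\qquad \max_Zu<H(d).
\end{equation}

A \emph{drop of size $m$} is a circle $\Gamma=\partial B_\tau(a)$ with zone $Z=\overline B_{2\tau}(a)\subset\omega$, where $m^{-5}\tau<d_0$. We require that the defect in $Z$ is $(m/\tau)\Hone|_\Gamma$, and that
\begin{equation}\label{drop}
\tau|\nabla u|\le m\ \text{ in }B_\tau(a),\qquad \log\frac1\tau\le2m^{-\gamma},\qquad \max_Zu\le H(m^{-5}\tau).
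\end{equation}

The \emph{cost} of replacing $u$ by $\tilde u$ is
\[
\mathcal C(u,\tilde u)=\|\nabla(\tilde u-u)\|_{L^2}+\|f(\tilde u)-f(u)\|_{L^1}+\|(\tilde u-u)^-\|_{L^\infty}.
\]
We shall use the following jump relation. If $\psi$ is continuous across a circle and $C^1$ up to it from both sides, the singular part of $\Delta\psi$ has density $\partial_{n_1}\psi+\partial_{n_2}\psi$, where the normals $n_1,n_2$ point into the two sides. Below, $\partial_n$ is always the inner normal derivative.

The first lemma gathers the defect of a ring into a few drops.

\begin{lemma}\label{L:ring}
Let $u\ge1-M$ have a ring of small size $\mu$, with zone $Z$ of half-width $d$. Then there is $\tilde u$, equal to $u$ outside $Z$, with $\mathcal C(u,\tilde u)\le\mu^{1/2}$, whose defect in $Z$ consists of
\begin{itemize}
\item two rings of size $C\mu^{9/8}$ and half-width $d/4$;
\item at least one and at most $\mu^{-2\eta}$ drops, with sizes in $[\mu^2,\mu]$ and radius $d\mu^{20}$.
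\end{itemize}
The new zones are pairwise disjoint and contained in $Z$.
\end{lemma}

\begin{proof}
Put $x=a+dz$, $R=r/d\in[2,\mu^{-\eta})$ and $H=H(d)$. The equation becomes $-\Delta u=d^2f(u)+\nu$, where $\nu$ has density between $\mu^{1+\eta}/R$ and $\mu/R$ on $\Gamma=\{|z|=R\}$. Let $A_s=\{||z|-R|<s\}$ and $A=A_{1/2}$.

The Green operator $G_A$ of $-\Delta$ on $A$ satisfies $G_A1\le3/16$, as the barrier $\frac34(\frac14-(|z|-R)^2)$ shows. By \eqref{H2}, $V=d^2f'(u)$ satisfies $|V|\le1$. So $L=-\Delta-V$ has a positive Poisson kernel $\Pi(p,z)$, $p\in\partial A$. Comparison with the radial problems with $V=\pm1$ gives, uniformly in $R$,
\begin{equation}\label{Pi}
c\le\int_\Gamma\Pi(p,\cdot)\,d\Hone\le C,\qquad\int_A\Pi(p,z)\,dz\le C .
\end{equation}
Since $L\Pi(p,\cdot)=0$, interior estimates give $\Pi(p,\cdot)+|\nabla\Pi(p,\cdot)|\le C$ on $A_{1/4}$.

\emph{Step 1: discretization of $\nu$.} Let $X$ be the Hilbert space of solutions $\phi\in L^2(A_{1/4})$ of $L\phi=0$, and let $k=\lceil\log_2(1/\mu)\rceil$. Take a $c_1/k$-dense subset $\mathcal N$ of $A_{1/8}$ with $\#\mathcal N\le CRk^2$, where $c_1$ is a small absolute constant. Let $X_0\subset X$ consist of the functions vanishing on $\mathcal N$.

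Put $Y_i=\{||z|-R|\le\frac18(1-\frac ik)\}$, so that $Y_k=\Gamma$. For $\phi\in X_0$, the interior gradient estimate yields
\[
\sup_{Y_{i+1}}|\phi|\le\frac{c_1}k\,Ck\sup_{Y_i}|\phi|\le\frac12\sup_{Y_i}|\phi| .
\]
Therefore $\sup_\Gamma|\phi|\le C\mu\|\phi\|_X$ for $\phi\in X_0$.

We have $\dim X_0^\perp\le\#\mathcal N$. By Carath\'eodory's theorem there is a sum $\nu'$ of at most $\#\mathcal N+1\le\mu^{-2\eta}$ positive point masses on $\Gamma$ which has the same mass as $\nu$ and the same integrals against $X_0^\perp$. Decomposing $\Pi(p,\cdot)$ orthogonally, we obtain
\[
\Big|\int\Pi(p,\cdot)\,d(\nu-\nu')\Big|\le C\mu^2R^{1/2}.
\]
We now modify $\nu'$ as follows.
\begin{itemize}
\item Move each mass to the nearest point of a maximal $\mu$-separated subset of $\Gamma$.
\item Discard the masses smaller than $4\pi\mu^2$. At least one mass remains.
\item Multiply by $1-\mu^{1/8}$.
\item Spread each mass uniformly over the circle of radius $\mu^{20}$ around its position.
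\end{itemize}
The resulting measure $\nu''$ consists of circles of mass $2\pi m_i$ with $\mu^2\le m_i\le\mu$, and
\begin{equation}\label{quad}
\int\Pi(p,\cdot)\,d(\nu-\nu'')=\mu^{1/8}\int\Pi(p,\cdot)\,d\nu+O(\mu^{2-2\eta}).
\end{equation}

\emph{Step 2: the new function.} The kernel of $G_A$ is bounded by $C(1+\log^+\frac1{|z-z'|})$, so $G_A(\nu+\nu'')\le C\mu\log(1/\mu)$. By \eqref{H2} and the contraction principle, the problem
\[
-\Delta w=d^2\big(f(u+w)-f(u)\big)+\nu''-\nu\ \text{ in }A,\qquad w=0\ \text{ on }\partial A
\]
has a continuous solution with $|w|\le C\mu\log(1/\mu)$. Extend $w$ by zero and put $\tilde u=u+w$. Testing with $w$ gives $\|\nabla w\|_{L^2}^2\le CR\mu^2\log^2\mu$, and $\int_Ad^2|f(\tilde u)-f(u)|\le CR\|w\|_\infty$. This proves the bound on the cost.

By \eqref{H1} and \eqref{H2}, $Lw=\nu''-\nu+e$ with $|e|\le g'(H)w^2\le C\mu^{6/5}\log^2\mu$. Since $\frac98+2\eta<\frac65$, \eqref{Pi} and \eqref{quad} give
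\[
c\,\mu^{9/8+\eta}\le-R\,\partial_nw\le C\mu^{9/8}\qquad\text{on }\partial A .
\]
The defect of $\tilde u$ in $Z$ is $\nu''-\partial_nw\,\Hone|_{\partial A}$, and $\tilde u<H(d/2)$ in $Z$. Thus the two components of $\partial A$, with half-width $d/4$, satisfy \eqref{ring} with size $C\mu^{9/8}$ for a suitable $C$.

It remains to check \eqref{drop} with $\tau=d\mu^{20}$. The second condition follows from $m_i\le\mu$, and the third from $m_i^{-5}\tau\le d/2$. Let $U$ be the logarithmic potential of $\nu''$. In $A$ we have $|\tilde u-U|\le C\mu^{-2}$ and $|\Delta(\tilde u-U)|\le1$, so $|\nabla(\tilde u-U)|\le C\mu^{-2}$ in $A_{1/4}$. Inside each small circle $|\nabla U|\le C$, because its own potential is constant there and the other circles are at distance at least $\mu/2$. Hence $\mu^{20}|\nabla_z\tilde u|\le C\mu^{18}\le m_i$ there.
\end{proof}

The next lemma is the core of the construction: the nonlinearity absorbs almost all the mass of a drop.

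\begin{lemma}\label{L:drop}
Let $u\ge1-M$ have a drop of small size $m$, with radius $\tau$ and zone $Z$. Then there is $\tilde u$, equal to $u$ outside $Z$, with $\mathcal C(u,\tilde u)\le m^{(2-B)/3}$, whose defect in $Z$ consists of at most $m^{-\eta}$ rings of size $Cm^{3/2}$. Their zones are pairwise disjoint, lie in $Z$, and have half-width at most $\tau$.

One of the new circles bounds a disc $\mathcal U$ with the following properties:
\begin{itemize}
\item $\tilde u\ge\Lambda(m)$ in $\mathcal U$, where $\Lambda(m):=(g')^{-1}(1/m)-1$ increases to $\infty$ as $m\downarrow0$;
\item $-\Delta\phi=f'(\tilde u)\phi$ has no nontrivial solution in $H^1_0(\mathcal U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=a+\tau z$ and identify $\R^2$ with $\mathbb C$. In the unit disc $\D$ we have $-\Delta u=\tau^2f(u)$ and $|\nabla u|\le m$. Let $b=u(0)$, $H=H(m^{-5}\tau)$ and $\delta=m^{1/2}$. By \eqref{H1} and \eqref{H2},
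\begin{equation}\label{base}
b\le H,\qquad g(H)\le4m^{-\gamma},\qquad \tau^2\hat f(H+m)\le m^{10}.
\end{equation}

\emph{Step 1: the parameters.} For an integer $j\ge2$ define $m_1,h,t,\ell,\rho$ successively by
\begin{equation}\label{par}
\begin{gathered}
m_1=\frac{(1-\delta)m}j,\qquad g'(h)=\frac4{m_1},\qquad t=g(h),\\
(1+\delta)\tau^2f(h)=\frac{2m_1}{\ell^2},\qquad h=b+m_1\log\frac1{j\rho^{j-1}\ell}.
\end{gathered}
\end{equation}
By \eqref{g1}, $t=(j/m)^{B+o(1)}$. Since $\gamma<B$, the quantities $g(H)$, $\log(1/\tau)$ and $\log(j/m)$ are all $o(t)$.

Let $Q_j=(h-b)g'(h)/g(h)$. For each fixed $x<q$, \eqref{g2} shows that $h-xg(h)/g'(h)>H\ge b$ when $m$ is small. Together with \eqref{g1} this gives $Q_j\to q$ as $m\to0$, uniformly in $j$. From \eqref{par},
\[
\log\frac1\ell=(1+o(1))\frac t2,\qquad \log\frac1\rho=\frac{Q_j-2+o(1)}{2(j-1)}\cdot\frac t2 .
\]

If $q<\infty$, take $j=\lceil q\rceil-1\ge2$ and put $y=\frac{q-2}{2(j-1)}$.

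If $q=\infty$, let $j$ be the least integer $\ge2$ with $Q_j\le j$, and put $y=\frac12$. In this case $Q_j\le t^{o(1)}$ by \eqref{g1}, so $j$ exists and $j=m^{-o(1)}$. Also $j\to\infty$. Passing from $j-1$ to $j$ increases $h$ and changes $g'(h)$ and $g(h)$ by factors $1+o(1)$. Hence $j\ge Q_j\ge(1-o(1))Q_{j-1}\ge(1-o(1))j$.

In both cases $0<y\le\frac12$ and
\begin{equation}\label{scales}
j=m^{-o(1)},\quad t=m^{-B+o(1)},\quad \log\frac1\rho=(y+o(1))\frac t2,\quad\log\frac\rho{j\ell}=(1-y+o(1))\frac t2 .
\end{equation}
Put
\[
h_1:=b+jm_1\log\frac1\rho=h-m_1\log\frac\rho{j\ell}.
\]
By \eqref{g2},
\begin{equation}\label{h1}
g(h_1)=(y'+o(1))t,\qquad y':=\Big(1-\frac{2(1-y)}q\Big)^q .
\end{equation}
We claim that $\alpha:=y-y'>0$. If $2<q\le3$, then $y=(q-2)/2$ and
\[
y'=\Big(\frac{2(q-2)}q\Big)^q\le\frac{4(q-2)^2}{q^2}<y,
\]
since $8(q-2)<q^2$. If $q>3$, then $\frac14\le y\le\frac12$ and $y'\le e^{2y-2}<y$. The last inequality holds at both endpoints, hence on the whole interval by convexity.

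\emph{Step 2: the polygon of bubbles.} Let $a_1,\dots,a_j$ be the roots of $z^j=\rho^j$, and put
\[
\varphi_i(z)=\frac{z-a_i}{1-\bar a_iz},\qquad
W=\frac{m_1}2\sum_{i=1}^j\log\frac{1+\ell^2}{\ell^2+|\varphi_i|^2},\qquad v=u+W .
\]
Then $W\ge0$ in $\D$, and
\[
S:=-\Delta W=\sum_i\frac{2m_1\ell^2|\varphi_i'|^2}{(\ell^2+|\varphi_i|^2)^2},\qquad\int_\D S\le2\pi m .
\]
On $\partial\D$ we have $W=0$ and $\partial_nW=(1-\delta)m(1+O(\rho))$. The defect of $v$ in $\D$ is
\[
E=S+\tau^2f(u)-\tau^2f(v).
\]

Let $K_*=m^{-10/\alpha}$. We call the discs $\{z=a_i+\ell\xi:|\xi|\le K_*\}$ the \emph{cores}. Using $\prod_{k\ne i}|a_i-a_k|=j\rho^{j-1}$, \eqref{par} and \eqref{scales}, we find in each core
\[
v=h-\frac2{g'(h)}\log(1+|\xi|^2)+O(e^{-ct}),\qquad S=\frac{2m_1(1+O(e^{-ct}))}{\ell^2(1+|\xi|^2)^2}.
\]
By \eqref{g3}, $g(v)=t-2\log(1+|\xi|^2)+O(t^{-1}\log^2m)$, and this error is $o(\delta)$. Therefore
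\begin{equation}\label{core}
E=(1+o(1))\,\delta S\qquad\text{in the cores.}
\end{equation}

We next prove that in all of $\D$, for $|s|\le m_1$,
\begin{equation}\label{Pest}
S+\tau^2|f(u)|+\tau^2|f(v+s)|\le Cm_1P,\qquad \tau^2|f'(v+s)|\le CP,
\end{equation}
where
\[
P(z):=\sum_i\frac{\ell^\alpha}{(\ell+|z-a_i|)^{2+\alpha}}+m^8|z|^{\alpha-2}.
\]
The bounds for $S$ and $f(u)$ are immediate. We shall see that $v\le h+Cm_1$. On this range a shift of the argument by $Cm_1$ changes $\hat f$ by a bounded factor. In view of \eqref{fhat}, it is therefore enough to show $\tau^2\hat f(v)\le Cm_1P$. This is already known in the cores.

Put $\varrho=\min_i|z-a_i|$ and $\zeta=\max\{|z|,\rho\}$. For $z\neq0$, write $z=a_ie^{\chi/j}$ with $|\operatorname{Im}\chi|\le\pi$. From $|e^\chi-1|\ge c\max\{1,|e^\chi|\}\min\{1,|\chi|\}$ we get
\[
\prod_i|\varphi_i|\ge\tfrac12|z^j-\rho^j|\ge c\,\zeta^j\min\{1,j\varrho/\rho\}
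\]
with $c$ independent of $j$. Consequently
\begin{equation}\label{vup}
v\le b+m\zeta+jm_1\log\frac1\zeta+m_1\log^+\frac\rho{j\varrho}+Cm_1 .
\end{equation}

Suppose first that $\ell\le\varrho\le\rho/j$. Then \eqref{vup} gives $v\le h-m_1\log(\varrho/\ell)+Cm_1$. The function
\[
s\mapsto\log\hat f(h-m_1s)+2s,\qquad0\le s\le\log\frac\rho{j\ell},
\]
is convex. It equals $t$ at the left endpoint and, by \eqref{scales} and \eqref{h1}, $t-(\alpha+o(1))t$ at the right one. So it is at most $t-\alpha s$, which gives $\tau^2\hat f(v)\le Cm_1\ell^\alpha\varrho^{-2-\alpha}$.

Suppose next that $\varrho\ge\rho/j$. The function
\[
s\mapsto\log\big(\tau^2\hat f(b+me^{-s}+jm_1s)\big)-2s,\qquad0\le s\le\log\frac1\rho,
\]
is convex as well. It is at most $\log m^{10}$ at the left endpoint, by \eqref{base}, and at most $-(\alpha+o(1))t$ at the right one. So it is at most $\log m^{10}-\alpha s$, and \eqref{vup} gives $\tau^2\hat f(v)\le Cm^{10}\zeta^{\alpha-2}$. As $m_1\ge m^2$, this proves \eqref{Pest}.

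Let $P_*$ be equal to $P$ outside the cores and to $0$ in the cores. Then \eqref{core} and \eqref{Pest} give
\begin{equation}\label{Eest}
|E|\le Cm_1(\delta P+P_*),\qquad E^-\le Cm_1P_* .
\end{equation}

\emph{Step 3: sweeping $E$ onto circles.} Let $\kappa>0$ be a small constant. Put $R_k=\kappa(1+\kappa)^k$ for $0\le k\le k_*$, where $k_*$ is the first index with $K:=R_{k_*}\ge m^{-\eta/4}$. Let $D$ be the disc $\D$ with all the circles $|z-a_i|=R_k\ell$ removed. Its components are $j$ small discs, some thin annuli, and one outer component $D_0$. The discs and annuli lie in the cores. Let $G_D$ be the Green operator of $-\Delta$ on $D$.

On a disc or annulus with outer radius $R_k\ell$ we have $P\le C\ell^{-2}(1+R_k)^{-2}$. Hence $G_DP\le C\kappa^2$ there, with $C$ independent of $\kappa$. On $D_0$ we use the barrier
\[
\alpha^{-2}\sum_i\Big(K^{-\alpha}-\frac{\ell^\alpha}{|z-a_i|^\alpha}\Big)+\alpha^{-2}m^8(1-|z|^\alpha),
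\]
which gives $G_DP\le C(jK^{-\alpha}+m^8)=o(1)$. We fix $\kappa$ so small that, with the constant $C$ of \eqref{Pest},
\begin{equation}\label{contr}
\|G_D(CP)\|_\infty\le\tfrac12 .
\end{equation}
Estimating the logarithmic potential of each radial term of $P_*$, we also get
\[
G_DP_*\le CjK_*^{-\alpha}\log\frac1\ell+Cm^8\le m^7 .
\]

By \eqref{Pest}, \eqref{Eest} and \eqref{contr}, the contraction principle gives a solution of
\[
-\Delta\psi=E+\tau^2\big(f(v)-f(v-\psi)\big)\ \text{ in }D,\qquad\psi=0\ \text{ on }\partial D,
\]
with $|\psi|\le C\delta m_1$. We put $\tilde u=v-\psi$ in $\D$ and $\tilde u=u$ elsewhere. Then $\tilde u$ has no defect in $D$.

Let $r'$ be the radius of one of the circles forming $\partial D$. Near that circle $|\Delta\psi|\le C\delta m_1/r'^2$. The boundary gradient estimate therefore gives
\begin{equation}\label{up}
r'|\partial_n\psi|\le C\delta m_1\quad\text{from each side.}
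\end{equation}
For lower bounds, write the equation as $-\Delta\psi=E+\tilde V\psi$ with $|\tilde V|\le CP$. In the discs and annuli $E$ and $\tilde V$ are positive, so $\psi\ge G_DE>0$ there. By \eqref{core}, on the inner side of the circle of radius $r'=R_k\ell$,
\begin{equation}\label{low}
r'\partial_n\psi\ge c\,\delta m_1R_k^2(1+R_k)^{-4}\ge c\,\delta m_1K^{-2}.
\end{equation}
In $D_0$, Kato's inequality gives $\psi^-\le\psi_1:=G_D(E^-+|\tilde V|\psi^-)$. By \eqref{Eest} and \eqref{contr}, $\psi_1\le m^7$. The boundary gradient estimate for $\psi_1$ then yields
\begin{equation}\label{low2}
r'\partial_n\psi\ge-Cm^7\quad\text{on }\partial D_0,\text{ from the side of }D_0 .
\end{equation}

\emph{Step 4: the new rings.} On an interior circle, the density $\sigma'$ of the defect of $\tilde u$ is the sum of the two normal derivatives of $\psi$. On $\partial\D$ it is $m-\partial_nW+\partial_n\psi$. By \eqref{up}--\eqref{low2}, on every circle
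\[
c\,j^{-1}m^{3/2+\eta/2}\le r'\sigma'\le Cm^{3/2}.
\]
So the first condition of \eqref{ring} holds with a size $\mu'=Cm^{3/2}$. In the original variables, we take the half-width $d'=\kappa R_k\ell\tau/3$ for the interior circles and $d'=\tau/2$ for $\partial\D$. The zones are then disjoint, and the second condition of \eqref{ring} is clear. The third holds because
\[
\log(1/d')\le t=m^{-B+o(1)},\qquad \mu'^{-\gamma}=c\,m^{-9B/8}.
\]
In the interior zones, \eqref{Pest} gives $4d'^2f'(\tilde u)\le C\kappa^2$ with $C$ independent of $\kappa$. So $\tilde u<H(d')$ there, if $\kappa$ was chosen small enough. In the zone of $\partial\D$ we have $\tilde u\le H+Cm<H(\tau/2)$ by \eqref{H2}. The number of rings is $j(k_*+1)+1\le m^{-\eta}$.

We turn to the cost. By \eqref{g1} and \eqref{scales}, $h=m^{1-B+o(1)}$. Therefore
\[
\int_\D|\nabla W|^2=\int_\D WS\le Chm=m^{2-B+o(1)}.
\]
Since $\int_\D P\le Cj$, we also have $\|\nabla\psi\|_{L^2}\le Cm$ and $\int_\D\tau^2|f(\tilde u)-f(u)|\le Cm$. Moreover $\tilde u-u\ge-m$. This gives the bound on $\mathcal C(u,\tilde u)$.

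Finally, let $\mathcal U$ be one of the small discs. There $\tilde u\ge h-1\ge\Lambda(m)$. The assertion on the linearized equation follows from \eqref{Pest} and \eqref{contr}.
\end{proof}

We call $u$ \emph{admissible} if its defect consists of finitely many rings with pairwise disjoint zones. A ring of size $\mu$ is given the \emph{weight} $\mu^\theta$.

\begin{proposition}\label{P:step}
There is $\mu_0>0$ with the following property. Let $u\ge2-M$ be admissible and have a ring of size $\mu\le\mu_0$, with zone $Z$ of half-width $d$. Then there is an admissible $\tilde u$, equal to $u$ outside $Z$, such that $\mathcal C(u,\tilde u)\le\mu^\theta$. The rings of $\tilde u$ in $Z$ have total weight at most $\frac12\mu^\theta$ and half-widths at most $d/4$. One of their circles bounds a disc $\mathcal U\subset Z$ as in Lemma~\ref{L:drop}, with $\tilde u\ge\Lambda(\mu)$ in $\mathcal U$.
\end{proposition}

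\begin{proof}
Apply Lemma~\ref{L:ring}, and then Lemma~\ref{L:drop} to each drop. This produces at most $2+\mu^{-4\eta}$ rings, of size at most $C\mu^{9/8}$. Their total weight is at most $C\mu^{9\theta/8-4\eta}$, and the cost is at most $\mu^{1/2}+\mu^{4\theta/3-2\eta}$. Since $\eta=\theta/100$ and $\theta\le1/4$, the claim follows for small $\mu$.
\end{proof}

We also need to create rings at prescribed places. Let $\mathcal K(u)$ denote the space of solutions $\phi\in H^1_0(\Omega)$ of $-\Delta\phi=f'(u)\phi$.

\begin{lemma}\label{L:seed}
\begin{itemize}
\item[(a)] There are admissible functions with at least one ring which have arbitrarily small total weight and are arbitrarily close to $u_0$ in $H^1_0\cap L^\infty$.
\item[(b)] Let $u$ be admissible, and suppose that no nonzero element of $\mathcal K(u)$ vanishes on all the circles of $u$. Let $\omega'\subset\omega$ be a disc disjoint from the zones. Then there are admissible functions, arbitrarily close to $u$ in $H^1_0\cap L^\infty$, which have the rings of $u$, with the same zones and sizes, and one more ring of arbitrarily small size with zone in $\omega'$.
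\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite union of circles on which no nonzero element of $\mathcal K=\mathcal K(u)$ vanishes identically. Let $\nu_0$ be a measure with continuous density on finitely many circles. We look for $w\in C_0(\overline\Omega)$ and $\phi\in\mathcal K$ such that
\begin{equation}\label{ift}
w=G_\Omega\big[f(u+w)-f(u)+\phi\,\Hone|_\Gamma+s\nu_0\big].
\end{equation}
The operator $w\mapsto w-G_\Omega[f'(u)w]$ is Fredholm, and its range has codimension $\dim\mathcal K$. If $G_\Omega[\phi\Hone|_\Gamma]$ lies in this range, testing with $\phi$ gives $\int_\Gamma\phi^2=0$, so $\phi=0$. The linearization of \eqref{ift} in $(w,\phi)$ is therefore surjective.

By the implicit function theorem, \eqref{ift} has a solution $(w,\phi)=O(s)$ for small $s$, and $w=O(s)$ also in $H^1_0$. If $\nu_0$ annihilates $\mathcal K$, testing with the elements of $\mathcal K$ shows that $\phi=O(s^2)$.

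For (b), let $\Gamma$ be the union of the circles of $u$. Let $\nu_0$ have density $1/(2r)$ on a circle of radius $r$ whose zone of half-width $r/2$ lies in $\omega'$. We take $r$ so small that $H(r/2)>\max u+1$. For small $s>0$ this circle is a ring of size $s$ of $u+w$. The old rings persist, because the inequalities \eqref{ring} are strict.

For (a), take $u=u_0$. Every nonzero element of $\mathcal K$ changes sign in $\omega$. By separation, $0\in\mathcal K^*$ is an interior point of the convex hull of the evaluations at finitely many points of $\omega$. If $\mathcal K=\{0\}$, we take one arbitrary point. The same is true of the averages over small disjoint circles around these points. Let $\Gamma$ be the union of these circles. The averages span $\mathcal K^*$, and some combination $\nu_0$ of them with positive coefficients annihilates $\mathcal K$. The defect of $u_0+w$ is $(1+O(s))s\nu_0$, so the circles are rings as in (b).
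\end{proof}

We can now finish the proof. Choose discs $\omega_k\subset\omega$, $k\ge1$, such that every nonempty open subset of $\omega$ contains infinitely many of them. Let $\ve_k=2^{-k}\ve_0$, with $\ve_0$ small compared with $\ve$, $\mu_0^\theta$ and $1$. We start from a function given by Lemma~\ref{L:seed}(a), whose weight, cost and uniform distance from $u_0$ are less than $\ve_0$. For $k=1,2,\dots$ we perform two operations.
\begin{enumerate}
\item Apply Proposition~\ref{P:step} to every ring. Repeat this, if necessary, until all half-widths are smaller than the radius of $\omega_k$.
\item Use Lemma~\ref{L:seed}(b) to create a ring in $\omega_k$. Its weight, the cost, and the uniform change of the function are taken less than $\ve_k$.
\end{enumerate}
The second operation is possible for two reasons. First, the connected set $\omega_k$ lies in no single zone, so it is not covered by the finitely many disjoint closed zones. Second, an element of $\mathcal K$ vanishing on all the circles vanishes in a disc $\mathcal U$ from the last round of the first operation. It then vanishes in $\Omega$, by unique continuation for $-\Delta-V$ with bounded $V$.

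Let $u_k$ be the function obtained after stage $k$, and let $\mathsf w_k$ be its total weight. Then $\mathsf w_k\le\frac12\mathsf w_{k-1}+\ve_k$, so $\mathsf w_k\to0$. The weights of all the rings ever created add up to at most $4\ve_0$. Hence all the costs add up to at most $6\ve_0$. In particular all sizes stay below $\mu_0$ and all functions stay above $2-M$, as required.

It follows that $u_k\to u$ in $H^1_0(\Omega)$ and $f(u_k)\to f(u)$ in $L^1(\Omega)$. The defect of $u_k$ has mass at most $2\pi\mathsf w_k$, so $u$ is an energy solution. The bound on the costs gives the estimates in $H^1_0$ and $L^1$ and the lower bound for $u$. Outside $\omega$ only Lemma~\ref{L:seed} changes the function, so $|u-u_0|\le2\ve_0$ there.

Finally, the ring created in $\omega_k$ has a size $\mu_k\to0$. At the next stage it produces a disc in $\omega_k$ on which the function is at least $\Lambda(\mu_k)$. All later steps together lower the function by less than $1$. Thus
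\[
\operatorname*{ess\,sup}_{\omega_k}u\ge\Lambda(\mu_k)-1\to\infty,
\]
and $\Sigma(u)=\overline\omega\cap\Omega$. Theorem~\ref{T:1} is proved. \qed

\subsection{Proof of Theorem \ref{T:2}}

When the energy need not be controlled, it is enough to absorb a fixed fraction of the defect at each step. Radial perturbations can do this. Write $\mathcal D[u]=-\Delta u-f(u)$.

\begin{lemma}\label{L:spike}
There is $\beta>0$, depending only on $f$, with the following property. Let $u\in C^2(\overline\Omega)$ and $\mathcal D[u](x_0)>0$. For all small $s$ there is a nonnegative $w\in C_c^\infty(B_s(x_0))$ such that $\mathcal D[u+w]>0$ in $B_s(x_0)$ and
\[
\int\big(f(u+w)-f(u)\big)\ge\beta\int_{B_s(x_0)}\mathcal D[u],\qquad
\int|\nabla w|\le s\int_{B_s(x_0)}\mathcal D[u].
\]
Moreover, $\max w\to\infty$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $x_0=0$, $b=u(0)$, $e=\mathcal D[u](0)$ and $\Phi(w)=2(f(b+w)-f(b))$. We construct a radial $C^{1,1}$ function $w(r)$ from the outside inward, and write $J(r)=-rw'(r)$.

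Let $w=0$ for $r\ge s/2$, and $\Delta w=e/2$ for $s/4<r<s/2$. Then $m:=J(s/4)=3es^2/64$. For $r<s/4$ we solve $-\Delta w=\Phi(w)$, that is, $J'=r\Phi(w)$. We continue down to the first radius $\ell$ at which $J(\ell)=(1-\kappa)m$, where $\kappa\in(0,\frac12]$ is fixed below.

Such a radius $\ell>0$ exists. Otherwise $w\ge\frac m2\log\frac s{4r}$ for all $r<s/4$, and \eqref{G} would give $\int_0r\Phi(w)\,dr=\infty$, whereas this integral is at most $\kappa m$. For $r<\ell$ we let $-\Delta w=2(1-\kappa)m/\ell^2$, which makes $w$ regular at the origin. We have $0\le J\le m$, and
\begin{equation}\label{sp}
w(r)\le m\log\frac sr,\qquad\int_\ell^{s/4}r\Phi(w)\,dr=\kappa m .
\end{equation}

If $w(\ell)$ stayed bounded along a sequence $s\to0$, the integral in \eqref{sp} would be $o(s^2)$ by dominated convergence, which is false. So $w(\ell)\to\infty$, and $\ell\le e^{-1/m}$ for small $s$. Put $h=b+w(2\ell)$; then $h\to\infty$ as well. Restricting the integral in \eqref{sp} to $(\ell,2\ell)$ gives $\ell^2f(h)\le\kappa m$. Hence
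\[
g(h)\le2\log\frac1\ell,\qquad h\ge b+\frac m2\log\frac s{8\ell}\ge\frac m8\log\frac1\ell ,
\]
and so $mg(h)\le16h$. By \eqref{G}, $g(h+2m)\le g(h)+C$ with $C$ depending only on $f$. Since $b+w(0)\le h+2m$, we get $\Phi(w(0))\le C_1\kappa m/\ell^2$, where $C_1\ge2$ depends only on $f$. We choose $\kappa=1/C_1$. Then $-\Delta w\ge\Phi(w)$ in all of $B_{s/4}$.

We claim that, uniformly in $B_s$ as $s\to0$,
\[
f(u+w)-f(u)=\big(\tfrac12+o(1)\big)\Phi(w)+o(1).
\]
Where $w$ is bounded, this follows from the continuity of $f$. Where $w$ is large, we use $|u-b|\le Cr$, the bound $w\le\log(1/r)$, and the polynomial growth of $g'$ implied by \eqref{G}. They give $g(u+w)-g(b+w)=o(1)$.

It follows that $\mathcal D[u+w]\ge e/4$ a.e.\ in $B_s$. By \eqref{sp},
\[
\int\big(f(u+w)-f(u)\big)\ge\kappa m,\qquad\int|\nabla w|\le\pi ms .
\]
Since $\int_{B_s}\mathcal D[u]=(\frac{64\pi}3+o(1))m$, the required inequalities hold strictly with $\beta=\kappa/100$. They are preserved by a sufficiently fine mollification of $w$.
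\end{proof}

We may assume $\omega\ne\emptyset$. Choose discs $\omega_k$, $k\ge0$, as in the previous proof. Suppose that $u_k\in C^2(\overline\Omega)$ has positive defect in $\omega$ and zero defect in $\Omega\setminus\omega$. By Vitali's covering theorem, there are finitely many disjoint, arbitrarily small discs in $\omega$ to which Lemma~\ref{L:spike} applies and which carry at least half of $\int\mathcal D[u_k]$. We choose one of them inside $\omega_k$, so small that its function $w$ has $\max w>k$.

Adding the corresponding functions $w$ to $u_k$, we obtain $u_{k+1}\ge u_k$. Its defect is again positive exactly in $\omega$. Since $\int\Delta w=0$,
\[
\int\mathcal D[u_{k+1}]\le\Big(1-\frac\beta2\Big)\int\mathcal D[u_k],\qquad
\|u_{k+1}-u_k\|_{W^{1,1}}<2^{-k-2}\ve .
\]
Hence $u_k$ increases to a limit $u$, with convergence in $W^{1,1}_0(\Omega)$. Since $\int f(u_k)\le-\int\Delta u_0$, monotone convergence gives $f(u_k)\to f(u)$ in $L^1$. The defects tend to $0$ in $L^1$, so $u$ is a weak solution. It equals $u_0$ outside $\omega$, and $\operatorname{ess\,sup}_{\omega_k}u\ge k+\min u_0$. This proves Theorem~\ref{T:2}. \qed

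\section{Examples}\label{S:ex}

\begin{example}\rm
Hypothesis $(f)$ holds with $B=q/(q-1)$ for functions which, for large $s$, are positive multiples of
\[
s^re^{s^q}\ \ (r\in\R),\qquad e^{s^q+s^r}\ \ (0<r<q),\qquad e^{s^q(\log s)^r}\ \ (r\in\R).
\]
Theorem~\ref{T:1} applies to them for all $q>2$. Theorem~\ref{T:2} applies for all $q>1$, provided $f$ is nondecreasing.

If $g=e^a$ with $a''/a'^2\to0$, then $gg''/g'^2=1+a''/a'^2\to1$. So Theorem~\ref{T:1} also applies, with $B=1$, to $e^{e^{s^p}}$ for $p\ge1$ and to all higher iterated exponentials.
\end{example}

\begin{example}[Proof of Corollary~\ref{C:1}]\rm
The boundedness assertions follow from the inequalities of Brezis--Merle and Trudinger, together with elliptic regularity. For $q>1$, extend $f(s)=\lambda se^{s^q}$ by $\lambda s$ for $s<0$; the extension is $C^2$ and increasing.

For (ii), let $\phi_1>0$ be the first eigenfunction. For small $\delta>0$, $u_0=\delta\phi_1$ is a strict supersolution in $\Omega$. Theorem~\ref{T:2} gives everywhere singular solutions $u\ge u_0$ converging to $u_0$, hence infinitely many.

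For (iii), the solution $u_0=0$ is nondegenerate, and Theorem~\ref{T:1} applies with $\omega=\Omega$. Testing the equation with the bounded function $u^-$ and using $\lambda<\lambda_1$ gives $u\ge0$. Then $u$ is superharmonic and not identically zero, so it is positive.

For $\lambda\ge\lambda_1$ there is no positive weak solution, as one sees by testing with $\phi_1$.
\end{example}

\begin{example}\rm
Let $f\in C^2(\R)$ be positive, nondecreasing and convex, and satisfy $(f)$ with $B<2$. Examples are $e^{s_+^q}$ with $q>2$ and $e^{e^s}$. Let $\lambda^*$ be the extremal parameter of the Gelfand problem
\[
-\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\lambda>0.
\]
Then an everywhere singular energy solution exists if and only if $\lambda<\lambda^*$.

Indeed, for $\lambda<\lambda^*$ the linearization at the minimal solution has positive first eigenvalue \cite{CR}, so Theorem~\ref{T:1} applies. For $\lambda>\lambda^*$ there is no weak solution \cite{BCMR}. For $\lambda=\lambda^*$ the weak solution is unique \cite{Ma} and bounded \cite{Ne}.

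By contrast, for the nonlinearities treated in \cite{KK,Na}, the branch of large classical solutions in a disc oscillates around one positive value of $\lambda$, which is the parameter of a radial singular solution.
\end{example}

\end{document}
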